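\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

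\begin{document}
\title{The Artin--Zhang Conjecture on Noncommutative Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a strongly noetherian connected graded algebra with a balanced dualizing complex. Artin and Zhang showed that the quotients of a fixed object of $\qgr A$ with a given Hilbert function form a scheme, and conjectured that this scheme is projective. We prove:
\begin{enumerate}
\item The conjecture is false, even if one also fixes the class of the quotient in the Grothendieck group.
\item It holds for all polynomial extensions of a twisted homogeneous coordinate ring $B(X,\mc L,\sigma)$ if and only if $\sigma$ has finite order on the N\'eron--Severi lattice.
\item It holds for algebras with enough normal elements, for the Sklyanin algebras of dimensions three and four, and for algebras that specialize to any of these.
\item It holds for every $A$ when the Hilbert function is bounded.
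\end{enumerate}
Part (4) extends a result of Keeler, Rogalski and Stafford on point modules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Much of what is known about noncommutative graded algebras was found by studying commutative schemes that parametrize their modules. The model is the work of Artin, Tate and Van den Bergh \cite{ATV}, where a regular algebra of dimension three is recovered from its scheme of point modules. Such arguments need the parameter space to be projective. In commutative geometry this is guaranteed by Grothendieck's theorem on Hilbert schemes, whose main ingredient is that the quotients of a coherent sheaf with a given Hilbert polynomial form a bounded family. This paper examines how much of that theorem survives for noncommutative algebras.

Some hypothesis is needed. The na\"\i ve blowups of Keeler, Rogalski and Stafford \cite{KRS} are noetherian, yet their point modules are not parametrized by any scheme locally of finite type. Call a connected graded algebra $A$ \emph{admissible} if it is strongly noetherian on both sides and has a balanced dualizing complex. Fix such an algebra, a finitely generated graded module $P$ and a function $h:\ZZ\to\NN$. Artin and Zhang \cite{AZ2} proved that the quotients of $P$ in $\qgr A$ whose Hilbert function eventually equals $h$ are parametrized by a scheme $\Hilb(P,h)$, which is a countable union of projective schemes. They expected the full analogue of Grothendieck's theorem; see \cite[Section~E5]{AZ2} and \cite[Section~10]{KRS}.

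\begin{conjecture}[Artin--Zhang]\label{AZ-conj}
The scheme $\Hilb(P,h)$ is projective.
\end{conjecture}

For point modules this is \cite[Proposition~10.2]{KRS}, a result due to Artin and Stafford. Projective moduli spaces have since been constructed on particular noncommutative surfaces, by Nevins and Stafford \cite{NS} and by Rains \cite{Ra}. In general, work that uses these schemes, such as the Mori theory of Chan and Nyman \cite{CN}, has had to manage with countable unions.

Our main result needs two more definitions. An algebra has \emph{enough normal elements} if each infinite dimensional graded prime factor contains a nonzero homogeneous normal element of positive degree. A \emph{specialization} of $A$ is the closed fibre of a flat model of $A$ over a valuation ring (Definition~\ref{spec-defn}). We write $N^1(X)$ for the group of line bundles on $X$ modulo numerical equivalence.

\begin{theorem}\label{mainthm}
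Let $k$ be an algebraically closed field.
\begin{enumerate}
\item There is an admissible domain $A$ such that $\Hilb(A,h)$ is not quasi-compact for $h(n)=n^3-\frac32n^2+\frac72n$. Indeed, it has a sequence of points, all with the same class in $K_0(\qgr A)$, that lies in no quasi-compact open subset.
\item Let $B=B(X,\mc L,\sigma)$, where $X$ is a projective scheme and $\mc L$ is $\sigma$-ample. Conjecture~\ref{AZ-conj} holds for all the polynomial extensions $B[x_1,\dots,x_r]$ if and only if $\sigma$ has finite order on $N^1(X)$.
\item Conjecture~\ref{AZ-conj} holds for an admissible algebra $A$ in each of these cases:
\begin{enumerate}
\item[(a)] $A$ has enough normal elements;
\item[(b)] $A$ has a normalizing sequence of homogeneous elements of positive degree whose factor ring equals, in large degree, a ring $B$ as in part~2 with $\sigma$ of finite order on $N^1(X)$;
\item[(c)] $A$ has an admissible specialization of type (a) or (b).
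\end{enumerate}
\item If $h$ is bounded, then $\Hilb(P,h)$ is projective for every admissible $A$.
\end{enumerate}
\end{theorem}

Part~1 is proved in Section~\ref{examples}, part~2 in Corollary~\ref{positive} and Theorem~\ref{negative}, part~3 in Corollary~\ref{positive}, and part~4 in Theorem~\ref{fat}. We now comment on each.

The source of parts~1 and~2 is the failure of a lemma of Grothendieck. Among the quotients of a commutative sheaf with a given multiplicity, the second coefficient of the Hilbert polynomial is bounded below. If $\sigma$ has infinite order on $N^1(X)$, then the translates $\sigma^{-m}(C)$ of a suitable curve violate this. The deficit can be made up by a commutative subscheme lying elsewhere in $\qgr B[x_1,\dots,x_r]$. The statement about $K_0$ in part~1 shows that finer Chern classes will not repair the conjecture. For integral $X$, the condition in part~2 says precisely that $\operatorname{GKdim}B=\dim X+1$ \cite[Theorem~6.1]{Ke}. So for these rings the conjecture fails just when growth and cohomology give different dimensions.

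Part~3 covers noetherian PI algebras, quantum polynomial rings, homogenized enveloping algebras and the Sklyanin algebras of dimensions three and four. It also covers any admissible algebra with a noetherian PI reduction modulo a prime. The difficulty is that Mumford's proof of boundedness \cite[Lecture~14]{Mu} cuts by a general hyperplane, whereas a noncommutative algebra may have only one hyperplane available, and the module may be concentrated along it. We deal with this by proving a stronger statement that is better suited to induction (Definition~\ref{G-defn}). It is modelled on the regularity theorem of Gotzmann \cite{Go} and on the well-ordering of Hilbert polynomials found by Sit \cite{Si}; see also \cite{AP}.

Part~4 treats all modules of Gelfand--Kirillov dimension one, including the fat points whose moduli are studied in \cite{Ch}. It develops the Matlis duality argument of \cite[Proposition~10.2]{KRS}.

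We do not decide whether the conjecture holds for every Cohen--Macaulay algebra; see Question~\ref{final}.

\section{Definitions and background material}\label{definitions}

The field $k$ is algebraically closed, except where Sections~\ref{normal} and~\ref{special} say otherwise. Algebras are connected graded, with $\m=A_{\geq1}$. Modules are graded, and are right modules unless stated otherwise. The shift is given by $M(n)_i=M_{n+i}$. The category $\qgr A$ is the quotient of the finitely generated modules by the finite dimensional ones, and the image of $M$ in it is written $\mc M=\pi M$. Set
\[
H^j(\mc M)=\Ext^j(\pi A,\mc M),\qquad \Gamma_{\geq m}(\mc M)=\bigoplus_{n\geq m}H^0(\mc M(n)).
\]

By \cite[Theorem~6.3]{VdB}, a noetherian algebra has a balanced dualizing complex if and only if it satisfies $\chi$ and has finite cohomological dimension on both sides. We use the following standard facts about an admissible algebra $A$, from \cite[Sections~3, 7 and 8]{AZ1} and \cite[Section~4]{ASZ}.
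\begin{enumerate}
\item[(F1)] The spaces $H^j(\mc M)$ are finite dimensional, and $\Gamma_{\geq m}(\mc M)$ is finitely generated. For $n\gg0$ one has $M_n=H^0(\mc M(n))$ and $H^j(\mc M(n))=0$ for all $j>0$.
\item[(F2)] For fixed $j$ and $n$, one has $H^j(\mc M(n))=\Ext^j_A(A_{\geq d},M)_n$ for $d\gg0$.
\item[(F3)] Factor rings of $A$ are admissible, and the cohomology of a module over a factor ring may be computed over either ring. Polynomial extensions of $A$ are admissible.
\end{enumerate}

Given an automorphism $\sigma$ of a projective scheme $X$ and a line bundle $\mc L$, define $\mc L_n$ for $n\in\ZZ$ by $\mc L_1=\mc L$ and $\mc L_{m+n}=\mc L_m\otimes\sigma^{m*}\mc L_n$. The twisted homogeneous coordinate ring is $B=B(X,\mc L,\sigma)=k\oplus\bigoplus_{n\geq1}H^0(X,\mc L_n)$. By \cite{Ke}, $\mc L$ is $\sigma$-ample if and only if some power of $\sigma$ is unipotent on $N^1(X)$ and some $\mc L_n$, $n\geq1$, is ample. In that case $B$ is admissible and $\qgr B\simeq\coh X$; see \cite{AV,AZ1,ASZ,Ke}. Under this equivalence $\pi B$ corresponds to $\OO_X$, and the $n$th shift of $\mc M$ corresponds to $\sigma^n_*(\mc M\otimes\mc L_n)$.

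Fix $P$ and $h$. For an affine commutative algebra $C$, let $Y_m(C)$ be the set of graded quotients $V$ of $P_{\geq m}\otimes C$ such that $V_n$ is locally free of rank $h(n)$ for all $n\geq m$. Let $Y(C)$ be the set of graded quotients of $P\otimes C$ with this property for $n\gg0$, where two quotients are identified if their kernels agree in large degree. There are natural maps $Y_m\to Y_{m+1}\to Y$.

\begin{theorem}[{\cite[Theorems~E4.3 and~E5.1]{AZ2}}]\label{AZ-thm}
If $A$ is admissible, then each $Y_m$ is represented by a projective scheme, and $Y$ is represented by a scheme $\Hilb(P,h)$ that is locally of finite type.
\end{theorem}

Artin and Zhang assume the strong $\chi$ condition for the second assertion. It holds for admissible algebras by \cite[Proposition~C6.10]{AZ2}.

\begin{lemma}\label{criterion}
If $U\subseteq Y$ is quasi-compact and open, then the inclusion lifts to $U\to Y_m$ for $m\gg0$. Moreover, $Y$ is projective if and only if $Y_m(k)\to Y(k)$ is surjective for some $m$.
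\end{lemma}

\begin{proof}
Cover $U$ by finitely many affine sets, and on each choose a graded quotient representing the universal object. For $m\gg0$ these quotients are locally free of rank $h(n)$ in every degree $n\geq m$, and they agree on overlaps in those degrees. This gives the lifting, and hence the ``only if'' part.

Conversely, suppose that $Y_m(k)\to Y(k)$ is surjective. The image of $Y_m$ lies in a quasi-compact open set, whose complement has no closed points. So $Y$ is quasi-compact. Therefore some $Y_{m'}\to Y$ has a section, which is a closed immersion because $Y_{m'}$ is separated.
\end{proof}

Call a set of modules \emph{bounded} if its members have presentations in which the number of generators and relations, and the absolute values of their degrees, are bounded. The fibres of the universal quotient on $Y_m$ form a bounded set, as do the fibres of the universal kernel.

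\begin{lemma}\label{bounded}
Let $A$ be admissible and let $\mc B$ be a bounded set of modules. Then only finitely many Hilbert functions occur in $\mc B$. Also, there exists $n_0$ such that $\Ext^j_A(k,M)_n=0$ for all $j$, all $n\geq n_0$ and all $M\in\mc B$.
\end{lemma}

\begin{proof}
Using generic matrices, we may assume that the members of $\mc B$ are closed fibres of one finitely generated $A\otimes C$-module, with $C$ affine. By generic flatness \cite[Theorem~0.1]{ASZ} and noetherian induction, we may assume that $C$ is a domain and that this module is $C$-flat. Then the Hilbert function is constant.

A resolution by finitely generated free $A\otimes C$-modules restricts to a resolution of each fibre $M$. The local cohomology functors $H^j_\m$ vanish for $j\gg0$, and each $H^j_\m(A)$ is zero in large degree. Hence there exists $n_0$, independent of $M$, with $H^j_\m(M)_{\geq n_0}=0$ for all $j$. The claim follows from $\mathrm R\Hom(k,M)=\mathrm R\Hom(k,\mathrm R\Gamma_\m M)$.
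\end{proof}

\section{Bounded Hilbert functions}\label{section-fat}

In this section $A$ is admissible. We show that a module with bounded Hilbert function can be continued to all negative degrees, and deduce part~4 of Theorem~\ref{mainthm}.

Fix $t\geq1$ such that $\Tor_j^A(k,k)$ is zero in degrees above $t$ for $j\leq2$. In particular, $A$ has generators and relations in degrees at most $t$. For $j=0,1$ and any left module $W$, the space $\Tor_j(k,W)_n$ depends only on the part of $W$ in degrees $[n-t,n]$. Likewise $\Ext^j(k,W)_n$ depends only on the part in degrees $[n,n+t]$. The same holds for right modules.

\begin{proposition}\label{extend}
Let $M$ be finitely generated, with $\dim M_n\leq b$ for $n\gg0$. Then there is a module $\widetilde M$, equal to $M$ in large degree, such that $\dim\widetilde M_n\leq b$ for all $n\in\ZZ$ and
\[
\Ext^j(k,\widetilde M)=0=\Tor_j(\widetilde M,k)\qquad\text{for }j=0,1.
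\]
\end{proposition}

\begin{proof}
Let $W=M^*$ be the graded dual, a left module. By $\chi$, each $\Tor_j(k,W)=\Ext^j(k,M)^*$ is finite dimensional. Choose $n_1$ such that, for all $n\leq n_1$, one has $\dim W_n\leq b$ and $\Tor_j(k,W)_n=0$ for $j=0,1$.

Let $N\leq n_1-t$. The minimal generators and relations of $W_{\geq N}$ lie in degrees less than $N+t$ or greater than $n_1$. Let $U^N$ be the module defined by those of the first kind. Then $U^N\to W_{\geq N}$ is bijective in degrees $\leq n_1$, and the shifts $U^N(N)$ form a bounded set.

Apply Lemma~\ref{bounded} on the left. It gives $n_0\geq0$, independent of $N$, with two properties. First, $\Ext^j(k,U^N)_n=0$ for $n\geq N+n_0$. Second, if some component of $U^N$ has dimension greater than $b$, then this already happens in a degree $\leq N+n_0$. Letting $N\to-\infty$ in the first property shows that
\begin{equation}\label{ext-W}
\Ext^j(k,W)_n=0\qquad\text{for } j=0,1\text{ and } n\leq n_1-t.
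\end{equation}

Now fix $N\leq n_1-n_0-t$. By the second property, all components of $U^N$ have dimension at most $b$. Since $[N,n_1]$ has length at least $t$, there is a module $\widetilde W$ that agrees with $W$ in degrees $\leq n_1$ and with $U^N$ in degrees $\geq N$.

Let $j\leq1$. Then $\Tor_j(k,\widetilde W)_n$ vanishes for $n\leq n_1$ and for $n\geq N+t$, hence for all $n$. Similarly $\Ext^j(k,\widetilde W)_n$ vanishes for $n\leq n_1-t$, by \eqref{ext-W}, and for $n\geq N+n_0$, hence for all $n$. Take $\widetilde M=\widetilde W^*$.
\end{proof}

\begin{theorem}\label{fat}
If $h$ is bounded, then $\Hilb(P,h)$ is projective.
\end{theorem}

\begin{proof}
Choose $a$ with $P=P_{\geq a}$. Let $P\to M$ represent a point of $Y(k)$. The vanishing of $\Ext^j(k,\widetilde M)$ for $j=0,1$ says that $\widetilde M=\bigoplus_{n\in\ZZ}H^0(\mc M(n))$. So there is a map $\phi:P\to\widetilde M_{\geq a}$ with finite dimensional cokernel.

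The vanishing of the Tor groups shows that $\widetilde M_{\geq a}$ has generators and relations in degrees less than $a+t$. As $M$ varies, the modules $\widetilde M_{\geq a}$ therefore form a bounded set, and so do the cokernels of the maps $\phi$. By Lemma~\ref{bounded} there exists $m$, independent of $M$, such that $\phi_n$ is surjective and $\dim\widetilde M_n=h(n)$ for all $n\geq m$. Thus the point lifts to $Y_m$, and Lemma~\ref{criterion} applies.
\end{proof}

\section{Normal elements}\label{normal}

Here $A$ is admissible, and $k$ may be any field except in Proposition~\ref{G-implies}. We introduce the strengthened form of the conjecture and show that it lifts through normal elements. For $\mc M\in\qgr A$ put
\begin{gather*}
\epsilon_{\mc M}(n)=\sum_j(-1)^j\dim H^j(\mc M(n)),\\
\reg\mc M=\inf\{m: H^j(\mc M(n))=0\text{ for all } j>0,\ n\geq m\}.
\end{gather*}

Suppose that $\epsilon_{\mc M}$ is a quasi-polynomial of period $u$; that is, it is given by a polynomial on each residue class modulo $u$. We then write $p_{\mc M}$ for the mean of these $u$ polynomials. It does not depend on $u$, it is additive on exact sequences, and $p_{\mc M(a)}(n)=p_{\mc M}(n+a)$. If $\mc M\neq0$, its leading coefficient is positive.

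To avoid repeated passage to subsequences, fix a nonprincipal ultrafilter on $\NN$. \emph{All statements about sequences indexed by $i\in\NN$ refer to this ultrafilter.} Thus ``almost all $i$'' means a set in the ultrafilter, and a sequence of real numbers is either bounded or tends to $+\infty$ or to $-\infty$. A sequence of polynomials of bounded degree \emph{sinks at level $j$} if its coefficients of $n^j$ tend to $-\infty$ while all higher coefficients are bounded.

Sinking at level $j$ is preserved by a fixed substitution $n\mapsto an+b$ with $a>0$. If finitely many sequences are each bounded or sinking, and at least one sinks, then their sum sinks.

\begin{definition}\label{G-defn}
The algebra $A$ \emph{satisfies} (G) if:
\begin{enumerate}
\item[(G1)] There exists $u\geq1$ such that every $\epsilon_{\mc M}$ is a quasi-polynomial of period $u$.
\item[(G2)] For every $\mc Q\in\qgr A$ and every sequence of subobjects $\mc N_i\subseteq\mc Q$, either $\reg\mc N_i$ is bounded above or $p_{\mc N_i}$ sinks.
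\end{enumerate}
\end{definition}

Assume (G1) and fix $\mc Q$. For subquotients $\mc M$ of $\mc Q$, the polynomials making up $\epsilon_{\mc M}$ have degree at most some $d$. Hence all coefficients of $p_{\mc M}$ lie in $\frac1\nu\ZZ$, for an integer $\nu$ depending only on $d$ and $u$.

\begin{lemma}\label{regular}
Assume \textup{(G1)}, and fix $\mc Q$ and $m$. As $\mc N$ ranges over the subobjects of $\mc Q$ with $\reg\mc N\leq m$, only finitely many functions $\epsilon_{\mc N}$ occur, and the modules $\Gamma_{\geq m}(\mc N)$ are generated in bounded degrees.
\end{lemma}

\begin{proof}
For $n\geq m$ we have $0\leq\epsilon_{\mc N}(n)=\dim H^0(\mc N(n))\leq\dim H^0(\mc Q(n))$. Since $\epsilon_{\mc N}$ is determined by $u(d+1)$ consecutive values, the first assertion follows. So the submodules $\Gamma_{\geq m}(\mc N)$ of $\Gamma_{\geq m}(\mc Q)$ have finitely many Hilbert functions. They are therefore fibres of the universal kernels on finitely many of the projective schemes in Theorem~\ref{AZ-thm}.
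\end{proof}

\begin{proposition}\label{G-implies}
If $k$ is algebraically closed and $A$ satisfies \textup{(G)}, then Conjecture~\ref{AZ-conj} holds for $A$.
\end{proposition}

\begin{proof}
Suppose not, and put $\mc Q=\pi P$. By Lemma~\ref{criterion}, for each $i$ there is a point $\mc Q/\mc N_i$ of $Y(k)$ that does not lift to $Y_i$. The quasi-polynomials $\epsilon_{\mc N_i}$ all equal $\epsilon_{\mc Q}-h$ for large $n$, so they coincide. Hence $p_{\mc N_i}$ does not sink, and there exists $m$ with $\reg\mc N_i\leq m$ for almost all $i$.

Enlarge $m$ so that $\reg\mc Q\leq m$, so that $P_{\geq m}=\Gamma_{\geq m}(\mc Q)$, and so that $h=\epsilon_{\mc Q}-\epsilon_{\mc N_i}$ on $[m,\infty)$. Then $P_{\geq m}/\Gamma_{\geq m}(\mc N_i)$ is a point of $Y_m$ over $\mc Q/\mc N_i$. For $i\geq m$ this is a contradiction.
\end{proof}

\begin{lemma}\label{devissage}
\begin{enumerate}
\item Assume \textup{(G1)}. The objects $\mc Q$ for which \textup{(G2)} holds are closed under extensions.
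\item Condition \textup{(G)} passes to factor rings. If $I_1\cdots I_r=0$ and each $A/I_j$ satisfies \textup{(G)}, then so does $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\mc Q'\subseteq\mc Q$, write $\mc N_i$ as an extension of a subobject of $\mc Q/\mc Q'$ by a subobject of $\mc Q'$. If both of these sequences have bounded regularity, then so does $\mc N_i$. Otherwise one of the two sequences of polynomials sinks, and by Lemma~\ref{regular} the other is bounded or sinks. So their sum sinks.

(2) The first assertion follows from (F3). For the second, every finitely generated module has a finite filtration in which each factor is killed by some $I_j$. Now use part~1.
\end{proof}

\begin{theorem}\label{lift}
Let $z\in A$ be a homogeneous normal element of degree $\delta>0$. If $A/zA$ satisfies \textup{(G)}, then so does $A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{devissage}(2) we may assume that $A$ is prime and $z\neq0$. Then $z$ is regular, and conjugation by $z$ is a graded automorphism of $A$. If $z$ acts injectively on $M$, then $Mz$ is the twist of $M(-\delta)$ by this automorphism. Twisting does not alter the dimensions of cohomology groups.

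Every finitely generated module has a finite filtration in which each factor is either killed by $z$ or is $z$-torsionfree. If $M$ is $z$-torsionfree, then $\epsilon_{\mc M}(n)-\epsilon_{\mc M}(n-\delta)$ is the Euler function of $M/Mz$. So if $u$ is a period for $A/zA$, then (G1) holds for $A$ with period $u\delta$. By Lemma~\ref{devissage}(1), it remains to prove (G2) when $Q$ is $z$-torsionfree.

Take a sequence of submodules of $Q$. We drop the index $i$ and write $N$ for its general term. Set
\[
N_l=\{x\in Q:xz^l\in N\},\qquad N'=\bigcup_{l\geq0}N_l.
\]
These are submodules because $z$ is normal, and $N_0=N$. Let a bar denote the image in $Q/Qz$. Since $N_l\cap Qz=N_{l+1}z$, there are exact sequences
\begin{equation}\label{layers}
0\to N_{l+1}z\to N_l\to\ol N_l\to0,\qquad 0\to N'z\to N'\to\ol N{}'\to0.
\end{equation}

\smallskip
\emph{Step 1. The sequence $\mc N'$ has bounded regularity or $p_{\mc N'}$ sinks. If $p_{\ol{\mc N}{}'}$ sinks at level $j$, then $p_{\mc N'}$ sinks at level $j+1$.}

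The second assertion follows from $p_{\mc N'}(n)-p_{\mc N'}(n-\delta)=p_{\ol{\mc N}{}'}(n)$. By (G2) for $A/zA$, we may therefore assume that $\reg\ol{\mc N}{}'\leq m$ for almost all $i$. By Lemma~\ref{regular} we may also assume that $\epsilon_{\ol{\mc N}{}'}$ is independent of $i$.

We follow Mumford's argument. For $j\geq2$ and $n\geq m$, \eqref{layers} gives $H^j(\mc N'(n-\delta))\cong H^j(\mc N'(n))$. By (F1), these groups all vanish. Let $T$ be the cokernel of $\Gamma_{\geq m}(\mc N')\to\Gamma_{\geq m}(\ol{\mc N}{}')$. For $n\geq m$ we have
\begin{equation}\label{T-dim}
\dim T_n=\dim H^1(\mc N'(n-\delta))-\dim H^1(\mc N'(n)).
\end{equation}
Summing over $n$ gives
\[
\dim T=\sum_{n=m-\delta}^{m-1}\bigl(\dim H^0(\mc N'(n))-\epsilon_{\mc N'}(n)\bigr).
\]
The terms $\dim H^0(\mc N'(n))$ here are bounded, since $\mc N'\subseteq\mc Q$. For two values of $i$, the functions $\epsilon_{\mc N'}$ differ by a periodic function of period $\delta$, and the polynomials $p_{\mc N'}$ differ by its mean. Hence $p_{\mc N'}+\delta^{-1}\dim T$ is a bounded sequence of polynomials.

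If $\dim T$ is unbounded, then $p_{\mc N'}$ sinks at level $0$. Suppose that it is bounded. By Lemma~\ref{regular}, $T$ is generated in bounded degrees. As $A$ is finitely generated, there is then an $m'\geq m$ with $T_{\geq m'}=0$ for almost all $i$. By \eqref{T-dim} and (F1), $\reg\mc N'\leq m'$. This proves Step~1.

\smallskip
\emph{Step 2. The sequence $\mc N$ has bounded regularity or $p_{\mc N}$ sinks.}

Let $L=L_i$ be the least $l$ with $\ol{\mc N}_l=\ol{\mc N}{}'$ in $\qgr A$. The module $N'/N_L$ is killed by a power of $z$, and it is finite dimensional modulo $z$. So $\mc N_L=\mc N'$. Put $q_l=p_{\ol{\mc N}{}'}-p_{\ol{\mc N}_l}$, the polynomial of the object $\ol{\mc N}{}'/\ol{\mc N}_l$. Then \eqref{layers} gives
\begin{equation}\label{sum}
p_{\mc N}(n)=p_{\mc N'}(n)-\sum_{l<L}q_l(n-l\delta).
\end{equation}

We collect a set of nonnegative integers. It contains every level at which one of the sequences $p_{\mc N'}$ or $p_{\ol{\mc N}_l}$ sinks, where $l\in\NN$ is fixed. If $L$ is unbounded, we include one more integer. In that case $q_l\neq0$ for each fixed $l$ and almost all $i$; let $d_l$ be its degree for almost all $i$, and include $d_\infty=\min_ld_l$.

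Suppose that the set is empty. Then $L$ is bounded, and $\mc N'$ and each $\ol{\mc N}_l$ have bounded regularity. By \eqref{layers}, so does $\mc N$.

Otherwise let $J$ be the largest element of the set. We claim that $p_{\mc N}$ sinks at level $J$. By Step~1, the coefficients of $p_{\ol{\mc N}{}'}$ in degrees $\geq J$ are bounded. Consider the term $p_{\mc N'}$ of \eqref{sum}, or a term $-q_l(n-l\delta)$ with $l$ fixed. Its coefficients above degree $J$ are bounded. Its coefficient of $n^J$ is bounded or tends to $-\infty$, and the latter happens exactly when $p_{\mc N'}$, respectively $p_{\ol{\mc N}_l}$, sinks at level $J$. If $L$ is bounded, this proves the claim.

Suppose that $L$ is unbounded. Choose $l_0$ with $d_{l_0}=d_\infty$. If some $p_{\ol{\mc N}_l}$ sinks at level $J$, also take $l_0$ larger than one such $l$; this is possible because the $d_l$ are non-increasing. For $l\geq l_0$ the object $\ol{\mc N}{}'/\ol{\mc N}_l$ is a quotient of $\ol{\mc N}{}'/\ol{\mc N}_{l_0}$. So, for almost all $i$ and all $l_0\leq l<L_i$ at once, $q_l$ has degree at most $d_\infty\leq J$ and positive leading coefficient. These terms of \eqref{sum} contribute nothing above degree $J$ and a nonpositive amount in degree $J$.

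If $J>d_\infty$, then the finitely many remaining terms have a sum that sinks at level $J$. If $J=d_\infty$, then each fixed $l\geq l_0$ contributes at most $-1/\nu$ to the coefficient of $n^J$, for almost all $i$. So this coefficient tends to $-\infty$. In both cases the claim holds.
\end{proof}

\begin{corollary}\label{enough}
If $A$ has enough normal elements, then $A$ satisfies \textup{(G)}. In particular, polynomial rings satisfy \textup{(G)}.
\end{corollary}

\begin{proof}
By noetherian induction we may assume that all proper graded factors of $A$ satisfy (G). By Lemma~\ref{devissage}(2) we may assume that $A$ is prime, and clearly also that it is infinite dimensional. Now apply Theorem~\ref{lift}.
\end{proof}

\section{Twisted rings and specialization}\label{special}

This section gives two further sources of algebras satisfying (G), which completes the proof of the positive parts of Theorem~\ref{mainthm}. Until Corollary~\ref{positive}, the field $k$ is arbitrary.

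\begin{proposition}\label{twisted}
Suppose that $\mc L$ is $\sigma$-ample and that $\sigma$ has finite order on $N^1(X)$. Then $B(X,\mc L,\sigma)$ satisfies \textup{(G)}.
\end{proposition}

\begin{proof}
Choose $u$ such that $\sigma^u$ is trivial on $N^1(X)$ and $\mc H=\mc L_u$ is very ample. For $a\in\ZZ$ and $0\leq b<u$, we have
\[
\mc L_{ua+b}=\mc H^{a}\otimes\mc L_b\otimes\mc T_{a,b},
\]
where $\mc T_{a,b}$ is numerically trivial. We use two classical facts from \cite{Kl}: Euler characteristics are unchanged by numerically trivial twists, and the numerically trivial line bundles form a bounded family.

By the first fact, (G1) holds and
\[
p_{\mc N}(n)=\frac1u\sum_{b=0}^{u-1}P_{\mc N\otimes\mc L_b}\Bigl(\frac{n-b}{u}\Bigr),
\]
where $P$ denotes the Hilbert polynomial with respect to $\mc H$.

Let $\mc N_i\subseteq\mc Q$ be subsheaves. Embed $X$ in projective space by $\mc H$, and apply Corollary~\ref{enough} to each sequence $\mc N_i\otimes\mc L_b\subseteq\mc Q\otimes\mc L_b$. If the Hilbert polynomials sink for some $b$, then $p_{\mc N_i}$ sinks. Otherwise, by Lemma~\ref{regular}, almost all the $\mc N_i$ lie in a bounded family of sheaves. By the second fact, so do the sheaves $\mc N_i\otimes\mc L_b\otimes\mc T_{a,b}$. Serre vanishing is uniform in bounded families, so $\reg\mc N_i$ is bounded above.
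\end{proof}

\begin{definition}\label{spec-defn}
A connected graded $k'$-algebra $A'$ is a \emph{specialization} of $A$ if the following data exist: a field $K\supseteq k$, a valuation ring $V$ of $K$ with residue field $k'$, and a graded $V$-algebra $\mathbf A$ whose components are free of finite rank, such that $\mathbf A\otimes_VK\cong A\otimes_kK$ and $\mathbf A\otimes_Vk'\cong A'$.
\end{definition}

We do not require $V$ to contain $k$. So this includes reduction modulo a prime, as well as degeneration to an associated graded ring.

\begin{proposition}\label{specialize}
Let $A'$ be a specialization of $A$, with both algebras admissible. If $A'$ satisfies \textup{(G)}, then so does $A$.
\end{proposition}

\begin{proof}
Let $Q$ be a finitely generated $A$-module. Let $\mathbf Q\subseteq Q\otimes K$ be the $\mathbf A$-submodule generated by a finite homogeneous generating set of $Q$. For $N\subseteq Q$, put $\mathbf N=\mathbf Q\cap(N\otimes K)$. Finitely generated torsionfree $V$-modules are free, so each $\mathbf N_n$ is a direct summand of $\mathbf Q_n$. Thus $N'=\mathbf N\otimes k'$ is a submodule of the finitely generated $A'$-module $Q'=\mathbf Q\otimes k'$. It suffices to show that, for all $j$ and $n$,
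\begin{equation}\label{semicont}
\dim_kH^j(\mc N(n))\leq\dim_{k'}H^j(\mc N'(n))\qquad\text{and}\qquad\epsilon_{\mc N}(n)=\epsilon_{\mc N'}(n).
\end{equation}
Indeed, (G1) then follows by taking $N=Q$, and (G2) follows from (G2) for $\mc Q'$.

Fix $n$, and let $c$ bound the cohomological dimensions of $\qgr A$ and $\qgr A'$. Choose $d$ so that (F2) holds for $N$ and $N'$ for all $j\leq c+1$. By Nakayama's lemma, applied in each degree, a resolution of $A'_{\geq d}$ by finitely generated free modules lifts to such a resolution $\mathbf F$ of $\mathbf A_{\geq d}$.

The complex $C^\bullet=\Hom_{\mathbf A}(\mathbf F,\mathbf N)_n$ consists of finite free $V$-modules. In degrees $j\leq c+1$, its cohomology over $K$ is $H^j(\mc N(n))\otimes K$ and its cohomology over $k'$ is $H^j(\mc N'(n))$. The ranks of the differentials can only drop on passing from $K$ to $k'$, which gives the inequality in \eqref{semicont}. Both complexes are exact at $C^{c+1}$, so the rank of $C^c\to C^{c+1}$ does not drop. This gives the equality.
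\end{proof}

\begin{corollary}\label{positive}
Part~3 of Theorem~\ref{mainthm} holds, as does the ``if'' assertion of part~2.
\end{corollary}

\begin{proof}
Condition (G) is unaffected by changing an algebra in finitely many degrees. It holds in case (a) by Corollary~\ref{enough}, in case (b) by Proposition~\ref{twisted} and Theorem~\ref{lift}, and in case (c) by Proposition~\ref{specialize}. Now apply Proposition~\ref{G-implies}. The polynomial extensions in part~2 fall under case (b).
\end{proof}

\section{Unbounded families}\label{unbounded}

We now turn to the failure of the conjecture. Throughout this section $B=B(X,\mc L,\sigma)$, with $\mc L$ $\sigma$-ample, and $A=B[x_1,\dots,x_r]$, with central variables of degree one. Both $B$ and $S=k[x_1,\dots,x_r]$ are factor rings of $A$. So we may regard $\coh X$ and $\coh\PP^{r-1}$ as subcategories of $\qgr A$.

\begin{lemma}\label{escape}
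Let $\mc G_m\oplus\mc Z_m$, for $m\gg0$, be points of $\Hilb(P,h)$ with $\mc G_m\in\coh X$ and $\mc Z_m\in\coh\PP^{r-1}$. Suppose that the functions $\epsilon_{\mc G_m}$ are distinct polynomials. Then no quasi-compact open set contains all these points.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{criterion}, the points are represented by a bounded set of modules $V_m$. The modules $V_m/\sum_jV_mx_j$ also form a bounded set, and they represent the $\mc G_m$. This contradicts Lemma~\ref{bounded}.
\end{proof}

The next lemma is an elementary substitute for Macaulay's description of Hilbert polynomials. Put
\[
\eta_{j,D}(n)=\binom{n+j}{j}-\binom{n+j-D}{j}.
\]
For $D>0$ this is the Hilbert polynomial of a hypersurface of degree $D$ in $\PP^j$.

\begin{lemma}\label{realize}
Let $G$ be an integer-valued polynomial of degree $d\geq3$ with leading coefficient $\alpha/d!$, where $\alpha\geq2$. Let $\gamma_\mu=O(\mu^d)$ be integers. Then, for large integers $\mu$, there are positive integers $D_1,\dots,D_d$ with
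\[
G(n)-G(n-\mu)-\gamma_\mu=\sum_{j=1}^d\eta_{j,D_j}(n).
\]
\end{lemma}

\begin{proof}
The coefficient of $n^{j-l}$ in $\eta_{j,D}$ is $O(D^l)$. It equals $D/(j-1)!$ for $l=1$, and $-D^2/(2(j-2)!)+O(D)$ for $l=2$. So the equation has a unique solution in integers $D_d,D_{d-1},\dots,D_1$, found in that order.

On the left hand side, the coefficient of $n^{d-l}$ is $O(\mu^l)$. Comparing the top two coefficients gives
\[
D_d=\alpha\mu,\qquad D_{d-1}=\tfrac12(\alpha^2-\alpha)\mu^2+O(\mu).
\]
We show by induction that $D_{d-l}$ is asymptotic to a positive multiple of $\mu^{2^l}$. For $1\leq l\leq d-2$, the coefficients of $n^{d-l-2}$ give
\[
D_{d-l-1}=\tfrac12D_{d-l}^2+O(D_{d-l})+O(\mu^{l+2})+\sum_{0\leq l'<l}O\bigl(D_{d-l'}^{\,l-l'+2}\bigr).
\]
Since $s+2<2^{s+1}$ for $s\geq1$, all the error terms are $o(\mu^{2^{l+1}})$.
\end{proof}

\begin{theorem}\label{negative}
Suppose that $\sigma$ has infinite order on $N^1(X)$. Then, for $r\gg0$, there are a graded free $A$-module $P$ and a function $h$, eventually polynomial, such that $\Hilb(P,h)$ is not quasi-compact.
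\end{theorem}

\begin{proof}
Choose $u$ such that $\sigma^u$ is unipotent on $N^1(X)$ and $\mc H=\mc L_u$ is ample. We claim that $\sigma^u$ does not fix the class of $\mc H$. For large $t$, the classes $D$ such that $D$ and $t\mc H-D$ are both nef form a finite set spanning $N^1(X)\otimes\mathbb Q$. If $\sigma^u$ fixed $\mc H$, it would permute this set and so have finite order.

Hence there is an integral curve $C$ for which the polynomial $f(a)=\deg(\sigma^{ua*}\mc H|_C)$ is not constant. Since $f$ is positive on $\ZZ$, it has even degree $d-1\geq2$ and positive leading coefficient.

Put $F(n)=\deg(\mc L_n|_C)$. Then $F(ua+u)-F(ua)=f(a)$. For $0\leq b<u$, the difference $F(ua+b)-F(ua)=\deg(\sigma^{ua*}\mc L_b|_C)$ is a polynomial in $a$. It is $O(f(a))$ because $\mc H$ is ample. So $F$ is a quasi-polynomial of period $u$, and its constituents all have degree $d$ and the same positive leading coefficient.

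Write $2(1+t+\dots+t^{u-1})^{d+1}=\sum_ac_at^a$ and put $G(n)=\sum_ac_aF(n+a)$. This operation kills the periodic parts of $F$. So $G$ is an integer-valued polynomial of degree $d$, and its leading coefficient is $\alpha/d!$ with $\alpha$ a positive even integer.

For $m\geq1$ let $\mu=um$ and $C_m=\sigma^{-\mu}(C)$. By Riemann--Roch,
\[
\epsilon_{\OO_{C_m}}(n)=F(n-\mu)-F(-\mu)+\chi(\OO_C).
\]
Let $\mc G_m=\bigoplus_a\OO_{C_m}(a)^{\oplus c_a}$, where $(a)$ is the shift in $\qgr A$. It is a quotient of $P'=\bigoplus_aA(a)^{\oplus c_a}$. We have $\epsilon_{\mc G_m}(n)=G(n-\mu)+\gamma_\mu$ with $\gamma_\mu=O(\mu^d)$, and these polynomials are distinct.

Suppose that $r\geq d+1$ and $m\gg0$, and take the integers $D_j$ given by Lemma~\ref{realize}. For each $j$ choose a hypersurface of degree $D_j$ in a linear subspace $\PP^j\subseteq\PP^{r-1}$, and let $\mc Z_m$ be the direct sum of their structure sheaves. Then $\mc G_m\oplus\mc Z_m$ is a quotient of $P=P'\oplus A^{\oplus d}$, and its Hilbert function is eventually $G$. Lemma~\ref{escape} finishes the proof.
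\end{proof}

\section{Examples}\label{examples}

We first prove part~1 of Theorem~\ref{mainthm} by making the last construction explicit. The ring $B$ below is of the kind used in \cite{AV} to show that a twisted coordinate ring of a surface can have Gelfand--Kirillov dimension five.

Let $E$ be an elliptic curve with origin $o$. Put
\[
X=E\times E,\qquad \sigma(x,y)=(x+y,y),\qquad \mc L=\OO_E(3o)\boxtimes\OO_E(3o).
\]
The automorphism $\sigma$ is unipotent on the first $\ell$-adic cohomology of $X$, hence on $N^1(X)$, so $\mc L$ is $\sigma$-ample. Let $B=B(X,\mc L,\sigma)$ and $A=B[x_1,\dots,x_5]$. Then $A$ is an admissible domain.

\begin{proposition}\label{explicit}
Let $h(n)=n^3-\frac32n^2+\frac72n$ for $n\geq0$. There are points $\mc F_m$ of $\Hilb(A,h)$, for $m\geq2$, that all have the same class in $K_0(\qgr A)$ and do not lie in any one quasi-compact open set.
\end{proposition}

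\begin{proof}
For $j\in\ZZ$ let $C_j=\{(-jy,y):y\in E\}\cong E$, so that $\sigma(C_j)=C_{j-1}$. The pullback of $\OO_E(o)$ under multiplication by $a$ is $\OO_E(a^2o)$. So for $n\geq0$ we have $\mc L_n|_{C_m}\cong\OO_E(d_m(n)\,o)$, where
\[
d_m(n)=3\sum_{j=0}^{n-1}\bigl((j-m)^2+1\bigr)=h(n)-\bigl(3mn^2-3m^2n-3mn\bigr).
\]
In particular $\epsilon_{\OO_{C_m}}=d_m$.

Put $w=15m(m-1)$. Let $Z_m\subset\PP^4$ be the disjoint union of
\begin{itemize}
\item a surface of degree $6m$ lying in a hyperplane,
\item a plane curve of degree $w$, and
\item $\frac12w(w-3)-(36m^3-36m^2+11m)$ points.
\end{itemize}
The last number is positive for $m\geq2$. The pieces can be made disjoint, because a general plane meets the surface in a finite set. The surface and the curve have Hilbert polynomials
\[
3mn^2-(18m^2-12m)n+36m^3-36m^2+11m\qquad\text{and}\qquad wn-\tfrac12w(w-3).
\]
Hence $Z_m$ has Hilbert polynomial $3mn^2-3m^2n-3mn$, and $\mc F_m=\OO_{C_m}\oplus\OO_{Z_m}$ has Hilbert polynomial $h$.

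The right ideals of $A$ defining $C_m$ and $Z_m$ contain $(x_1,\dots,x_5)$ and $B_{\geq1}$ respectively, so their sum contains $\m$. Thus $\mc F_m$ is a quotient of $\pi A$. By Lemma~\ref{escape}, no quasi-compact open set contains all the $\mc F_m$.

It remains to compute their classes. Let $s$ denote the shift. In $K_0(X)$ we have, for $n\geq0$,
\[
s^n[\OO_{C_m}]=[\OO_{C_{m-n}}]+d_m(n)\,[k(o,o)].
\]
The curve $C_j$ is the kernel of $(x,y)\mapsto x+jy$. By the theorem of the cube, there are line bundles $\mc M$ and $\mc N$ with
\[
\OO_X(-C_j)\cong\OO_X(-C_0)\otimes\mc M^{j}\otimes\mc N^{\binom j2}\qquad\text{for all } j.
\]
On a smooth surface, any product of three classes of the form $[\mc M']-1$, with $\mc M'$ a line bundle, vanishes. So $[\OO_{C_j}]=1-[\OO_X(-C_j)]$ is a combination of fixed classes whose coefficients are integer-valued polynomials in $j$ of degree at most four. As $d_m$ is cubic, $(1-s^{-1})^5[\OO_{C_m}]=0$ in $K_0(X)$.

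Let $M$ be a finitely generated $B$-module representing $\OO_{C_m}$. By the localization sequence, $(1-s^{-1})^5[M]$ is a combination of shifts of $[k]$ in the Grothendieck group of finitely generated graded $B$-modules. Now apply the exact functor $-\otimes_kS$, where $S=k[x_1,\dots,x_5]$. The Koszul complex shows that $(1-s^{-1})^5[M\otimes S]$ is the class of $M$ as an $A$-module. So this class is a combination of shifts of $[S]$.

Therefore $[\mc F_m]$ lies in the image of $K_0(\PP^4)\to K_0(\qgr A)$. A class in $K_0(\PP^4)$ is determined by its Hilbert polynomial, so $[\mc F_m]$ is independent of $m$.
\end{proof}

We end with some algebras for which the conjecture does hold.

\begin{example}
Noetherian connected graded PI algebras have enough normal elements \cite{Zh}. So do quantum polynomial rings and the homogenizations of Weyl algebras and of enveloping algebras of finite dimensional Lie algebras. Noetherian algebras with enough normal elements are admissible \cite{AZ1,ASZ}, so Theorem~\ref{mainthm}(3a) applies to all of these. By Theorem~\ref{mainthm}(3c), the conjecture also holds for any admissible algebra that specializes to one of them.
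\end{example}

\begin{example}
Let $A$ be an Artin--Schelter regular algebra of dimension three, generated in degree one. By \cite{ATV}, either $A$ is a twisted homogeneous coordinate ring of $\PP^2$ or $\PP^1\times\PP^1$, or it has a normal element $g$ such that $A/gA$ is a twisted homogeneous coordinate ring of a curve. A four-dimensional Sklyanin algebra has a factor of the latter kind by two central elements \cite{SS}. Every automorphism of these schemes has finite order on $N^1$, so Theorem~\ref{mainthm}(3b) applies.
\end{example}

In our counterexamples, the curves $C_m$ give modules whose Gelfand--Kirillov dimension is at least four but whose local cohomology vanishes above degree two. Call an admissible algebra \emph{Cohen--Macaulay} if $\operatorname{GKdim}M=\max\{j:H^j_\m(M)\neq0\}$ for every finitely generated module $M\neq0$.

\begin{question}\label{final}
Does every admissible Cohen--Macaulay algebra satisfy \textup{(G)}, and hence Conjecture~\ref{AZ-conj}?
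\end{question}

\end{document}
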